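\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rqe}[theo]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\title{Orbit closures for the centralizer of a square-zero element:
a short proof of normality, Cohen-Macaulayness and rationality in types A, B, D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a general linear or special orthogonal group, and let $Z$ be the
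centralizer of a square-zero element of its Lie algebra, with totally isotropic
image in the orthogonal case. S.~Jacques proved that the $Z$-orbit closures in
the flag variety are normal, that they have rational singularities in
characteristic zero, and that they are always Cohen-Macaulay in type A. We give
a short self-contained proof, which yields Cohen-Macaulayness and a rational
resolution for all three types in every characteristic. It follows the
descending induction of Seshadri and Brion, with Gauss's lemma and Serre's
criterion in place of the cohomological part of the inductive step.
\end{abstract}

\section*{Introduction}

\paragraph{1.}
Let $\kk$ be an algebraically closed field of any characteristic and let
$V=\kk^n$. Let $G$ be either $GL(V)$ (type A) or $SO(V)$ (types B, D), the
latter being the neutral component of the reduced group of isometries of
\begin{equation}\label{eq:q}
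q=\sum_{i=1}^{\lfloor (n+1)/2\rfloor}x_ix_{n+1-i}.
\end{equation}
We fix $e\in\Lie G\subset\mathrm{End}(V)$ with $e^2=0$. In types B, D we
require that $q$ vanish on $\Ima e$, which is automatic outside characteristic
two. The centralizer $Z\subset G$ of $e$ acts on the flag variety $X$ of $G$,
and we are interested in the singularities of the orbit closures. Among them are
the components of the Springer fiber over $e$, studied by N.~Perrin and
E.~Smirnov in \cite{PS}.

\paragraph{2.}
The main theorem of S.~Jacques \cite[Theorem 0.1]{Jac} states that these
closures are normal, that they are Cohen-Macaulay with rational singularities in
characteristic zero, and that they are Cohen-Macaulay in type A in any
characteristic. His proof parametrizes the orbits, builds a birational model of
each closure by length computations in the Weyl group, applies Frobenius
splitting and Donkin pairs, and then passes to characteristic zero through
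models over finitely generated rings.

A shorter route is known under further hypotheses. M.~Brion showed that
multiplicity-free subvarieties of flag varieties are normal and Cohen-Macaulay
\cite{Bri01,Bri03}. Over $\mathbb{C}$, this applies to the orbit closures of the
spherical subgroups of minimal rank, which N.~Ressayre classified \cite{Res}.
M.~Bender and N.~Perrin \cite{BP} combined these results with parabolic
induction to obtain normality and rational resolutions for all nilpotent
elements of height two, when the group is simply laced and the characteristic is
zero or large enough (see also \cite{Ben} for type A). This is the work closest
to ours. Its geometric content lies in Brion's theorem, whose proof uses
linearized $\mathcal{E}xt$ sheaves and a spectral sequence coming from
Grothendieck duality.

\paragraph{3.}
As in \cite{Jac}, we call a proper morphism $f\colon\widetilde Y\to Y$
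\textit{rational} when $Rf_*\cO_{\widetilde Y}=\cO_Y$. We call it a
\textit{rational resolution} when it is moreover birational, $\widetilde Y$ is
smooth, and $R^if_*\omega_{\widetilde Y}=0$ for $i>0$. Our aim is the following.

\begin{theo}\label{theo:main}
The group $Z$ has finitely many orbits in $X$. In any characteristic, the
closure of each of them is normal, is Cohen-Macaulay and admits a rational
resolution. In particular, it has rational singularities in characteristic zero.
\end{theo}

\begin{rqe}
This contains \cite[Theorem 0.1]{Jac}. It also answers the question of
Cohen-Macaulayness in types B, D raised in \cite[Remark 0.4]{Jac}, including in
characteristic two. We make no claim about type C.
\end{rqe}

\paragraph{4.}
The proof rests on two lemmas, both about the $\PP^1$-bundles
$p_\alpha\colon X\to G/P_\alpha$ attached to the simple roots.

Lemma \ref{lem:lines} exhibits, for each fiber of $p_\alpha$, a subgroup of $Z$
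which fixes one point of the fiber and is transitive on the others. Together
with a remark on Lie algebras, this gives the finiteness of the number of orbits
and all the birationality statements we need. Over $\mathbb{C}$ it expresses the
minimal rank property of \cite{Res}. We check it directly in all
characteristics, without any classification, parametrization of orbits or
dimension formula.

Lemma \ref{lem:divisor} is the main simplification. If $R$ is a normal domain,
Gauss's lemma shows that a height one prime of $R[t]$ is isomorphic to a module
extended from $R$. Hence the ideal of a prime divisor in a normal $\PP^1$-bundle
has constant depth along each fiber. By induction on the codimension, the points
where an orbit closure is not Cohen-Macaulay then form a union of fibers of
every $p_\alpha$, so there are none. Normality is obtained at the same time from
Serre's criterion. Sheaf cohomology and duality are used only afterwards, to
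check the vanishings in the definition of a rational resolution.

\paragraph{5.}
The descending induction is due to C.~S.~Seshadri \cite{Ses}. The idea of
showing that a bad locus is stable under all minimal parabolic subgroups is
taken from Brion, and Theorem \ref{theo:general} below is his criterion for
$G/B$; what we contribute is its proof through Lemma \ref{lem:divisor}, which we
have not found in the literature. The isomorphism of modules used there is akin
to the biliaison that P.~Klein and J.~Rajchgot attach to a geometric vertex
decomposition \cite{KR}. Our resolution is the usual Bott-Samelson tower, as in
\cite{BP}, and we prove its rationality as in \cite[Section 3, Remark 2]{Bri03}.

Other proofs of special cases of Brion's theorem are given in \cite{Knu}, for
Schubert varieties and without cohomology vanishing, and in \cite{CCC}, for
products of projective spaces. M.~Larson \cite{Lar} recently strengthened its
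conclusion to $F$-rationality, taking Cohen-Macaulayness from \cite{Bri03}. Our
proof relies on none of the articles cited so far.

\paragraph{6.}
Section \ref{sec:models} describes $Z$ and Section \ref{sec:birationality}
studies its action on the fibers of $p_\alpha$. Section \ref{sec:general}
contains the geometric argument, which is valid for any reductive group. Theorem
\ref{theo:main} is deduced in Section \ref{sec:conclusion}. The Appendix, which
is not needed for it, recovers the rational birational morphism of
\cite[Theorem 0.2]{Jac}.

\paragraph{7.}
Points are closed points. Subvarieties, subgroups and their intersections carry
the reduced structure. We freely use root subgroups and the Bruhat
decomposition, for which we refer to \cite{Bor}.

\section{Matrix models}\label{sec:models}

\subsection{General notation}

Let $r$ be the rank of $e$. We shall choose below a basis $v_1,\dots,v_n$ of $V$
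such that
$$\Ima e=\langle v_1,\dots,v_r\rangle,\qquad
\Ker e=\langle v_1,\dots,v_{n-r}\rangle,$$
and in which, for types B, D, the form $q$ is still given by (\ref{eq:q}). The
diagonal and the upper triangular elements of $G$ then form a maximal torus $T$
and a Borel subgroup $B$, and $X=G/B$. The stabilizer $P$ of
$\Ima e\subset\Ker e$ is the parabolic subgroup of elements of $G$ of the shape
$$\begin{pmatrix}A&*&*\\0&C&*\\0&0&D\end{pmatrix},\qquad A,D\in GL_r.$$
We have $P=N\rtimes M$, where $N$ is defined by $A=D=1$ and $M$ consists of the
block diagonal elements with $C=1$. The group $N$ is the semidirect product of
the unipotent radical of $P$ with $GL_{n-2r}$ or $SO_{n-2r}$.

An element of $G$ commutes with $e$ if and only if it lies in $P$ and is
compatible with the isomorphism $V/\Ker e\to\Ima e$ induced by $e$. The last
condition involves only $A$ and $D$, so that
$$Z=N\rtimes H,\qquad H:=Z\cap M.$$
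We write $\Phi\supset\Phi_P\supset\Phi_M$ for the sets of roots of $T$ in $G$,
$P$, $M$. We denote by $U_\beta$ the root subgroup of $\beta\in\Phi$ and by
$E_{ij}$ the matrix units.

\subsection{Type A}

We choose the basis so that $e(v_{n-r+i})=v_i$ for $1\le i\le r$. Then $H$ is
the diagonal of $M=GL_r\times GL_r$. Its root subgroups are
\begin{equation}\label{eq:rootsA}
t\mapsto(1+tE_{ij},\,1+tE_{ij}),\qquad i\neq j.
\end{equation}
Let $\theta$ be the involution of $\Phi_M$ which exchanges the two factors.

\subsection{Types B, D}

Let $b$ be the polar form of $q$. Its radical contains no nonzero isotropic
vector, so it meets $\Ima e$ trivially. Since $e\in\Lie G$, the form
$\varphi(u,v):=b(eu,v)$ is alternating. Its left kernel is $\Ker e$ and its
right kernel is $(\Ima e)^\perp$, so these coincide. Thus $b$ puts $\Ima e$ and
$V/\Ker e$ in duality, $\varphi$ is a symplectic form on $V/\Ker e$, and $r$ is
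even.

Put $i^*:=r+1-i$, and take a basis of $V/\Ker e$ in which the matrix of
$\varphi$ is antidiagonal with entries $\pm1$. Let $v_1,\dots,v_r$ be the dual
basis of $\Ima e$, in reverse order. As $\Ima e$ is totally isotropic, this
extends to a basis of $V$ in which $q$ is given by (\ref{eq:q}). The block $D$
identifies $M$ with $GL_r$, and $H$ with the symplectic group $Sp_r$ of
$\varphi$. The root subgroups of $H$ are therefore
\begin{equation}\label{eq:rootsBD}
t\mapsto 1+tE_{ii^*}\qquad\text{and}\qquad
t\mapsto(1+tE_{ij})(1\pm tE_{j^*i^*}),\quad j\neq i,i^*.
\end{equation}
Let $\theta$ be the involution of $\Phi_M$ which exchanges the roots of $E_{ij}$
and $E_{j^*i^*}$.

\subsection{Comments}\label{sec:comments}

In every type $Z$ is connected, since $N$ and $H$ are. We extend $\theta$ by the
identity on $\Phi\setminus\Phi_M$. We choose parametrizations
$u_\beta\colon\mathbb{G}_a\to U_\beta$ which absorb the signs in
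(\ref{eq:rootsBD}), and we put, for $\beta\in\Phi_P$,
$$z_\beta(t):=\begin{cases}u_\beta(t)&\text{if }\theta\beta=\beta,\\
u_\beta(t)\,u_{\theta\beta}(t)&\text{otherwise.}\end{cases}$$
These are the root subgroups of $N$ together with the subgroups
(\ref{eq:rootsA}) or (\ref{eq:rootsBD}), and $z_{\theta\beta}=z_\beta$. The
following two facts are read off from the above descriptions.
\begin{enumerate}
\item[(a)] For $\beta\in\Phi$ we have $\theta(-\beta)=-\theta\beta$ and
$\theta\beta\neq-\beta$ (in types B, D, because $i^*\neq i$ for all $i$).
\item[(b)] For $\beta\in\Phi_P$, the homomorphism $z_\beta$ takes values in $Z$.
The tangent vectors $z_\beta'(0)$ and $\Lie(Z\cap T)$ together span
$\Lie Z=\Lie N\oplus\Lie H$.
\end{enumerate}

\section{Birationality in types A, B and D}\label{sec:birationality}

For a simple root $\alpha$, let $P_\alpha\supset B$ be the corresponding minimal
parabolic subgroup. The projection $p_\alpha\colon X\to G/P_\alpha$ is a Zariski
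locally trivial $\PP^1$-bundle, whose fibers we call \textit{$\alpha$-lines}.
For $F\subset X$ we put $F^\alpha:=p_\alpha^{-1}(p_\alpha(F))$, and we say that
$F$ is \textit{$\alpha$-saturated} if $F^\alpha=F$. There are simple roots
$\alpha_1,\dots,\alpha_m$ with $G=BP_{\alpha_1}\cdots P_{\alpha_m}$, and then
\begin{equation}\label{eq:saturation}
(\cdots(F^{\alpha_1})^{\alpha_2}\cdots)^{\alpha_m}=X
\quad\text{for every nonempty }F\subset X.
\end{equation}
In particular, only $\emptyset$ and $X$ are $\alpha$-saturated for all $\alpha$.

\subsection{A lemma on lines}

\begin{lem}\label{lem:lines}
The group $Z$ has finitely many orbits in $X$. Moreover, let $\ell$ be an
$\alpha$-line and $Q$ its stabilizer in $G$. Then
\begin{enumerate}
\item[(i)] some subgroup of $Z\cap Q$ fixes a point of $\ell$ and is transitive
on the rest of $\ell$,
\item[(ii)] $\Lie(Z\cap Q)=\Lie Z\cap\Lie Q$.
\end{enumerate}
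\end{lem}

\begin{proof}
Suppose first that $\ell$ passes through a $T$-fixed point $wB$. Then
$Q=wP_\alpha w^{-1}$ contains $T$, and its Levi subgroup has two roots
$\pm\beta$. Each of $U_\beta$, $U_{-\beta}$ fixes one of the two $T$-fixed points
of $\ell$ and is transitive on the rest of $\ell$. The other root subgroups of
$Q$ lie in its unipotent radical, so they act trivially on $\ell$.

If $\theta\beta=\beta$, choose the sign of $\beta$ so that $\beta\in\Phi_P$.
Otherwise $\pm\beta\in\Phi_M$, and by (a) we may choose the sign so that
$\theta\beta$ is a root of $Q$; this root differs from $\pm\beta$. In both cases
$z_\beta(t)$ belongs to $Z\cap Q$ and acts on $\ell$ as $u_\beta(t)$. This
proves $(i)$ for $\ell$, and shows that $\ell\subset Z\cdot X^T$.

Let $\xi\in\Lie Z\cap\Lie Q$. By (b) we can write
$\xi=\xi_0+\sum c_\gamma z'_\gamma(0)$, where $\xi_0\in\Lie(Z\cap T)$ and
$\gamma$ runs over representatives of the $\theta$-orbits in $\Phi_P$. Distinct
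terms involve distinct root spaces, and $\Lie Q$ is the sum of $\Lie T$ and of
some root spaces. So if $c_\gamma\neq0$, both $\gamma$ and $\theta\gamma$ are
roots of $Q$, and $z_\gamma$ takes values in $Z\cap Q$. Hence
$\xi\in\Lie(Z\cap Q)$, which proves $(ii)$ for $\ell$.

We have seen that $Z\cdot X^T$ contains every line through a $T$-fixed point.
Being $Z$-stable, it is $\alpha$-saturated for all $\alpha$, so it equals $X$.
As $X^T$ is finite, so is the number of orbits. Finally, every $\alpha$-line is
a $Z$-translate of one passing through a $T$-fixed point, whence $(i)$ and
$(ii)$ in general.
\end{proof}

\subsection{Applying to orbit closures}

\begin{prop}\label{prop:birational}
Fix a closed $Z$-orbit $Y_0\subset X$.
\begin{enumerate}
\item[(i)] Suppose that $Y=\overline{Z\cdot x}$ is not $\alpha$-saturated. Then
$Y\to p_\alpha(Y)$ is birational, and $Y^\alpha=\overline{Z\cdot x'}$ for any
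point $x'\neq x$ of the $\alpha$-line through $x$.
\item[(ii)] Every orbit closure other than $Y_0$ equals $Y^\alpha$ for some $Y$
and $\alpha$ as in $(i)$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Let $\ell$ be the $\alpha$-line through $x$ and $Q$ its stabilizer. The
set $Z\cdot\ell=(Z\cdot x)^\alpha$ is dense in $Y^\alpha\neq Y$, so
$\ell\not\subset Y$. Thus $\ell\cap Y$ is finite and stable under $Z\cap Q$. By
Lemma \ref{lem:lines} $(i)$, it is reduced to $x$, and $\ell\setminus\{x\}$ lies
in a single orbit. This orbit is dense in $Z\cdot\ell$, hence in $Y^\alpha$.

It also follows that $Z\cap Q$ fixes $x$. Recall that an orbit map is the
quotient by the stabilizer as soon as the kernel of its differential is the Lie
algebra of the stabilizer \cite[Proposition 6.7]{Bor}. Lemma \ref{lem:lines}
$(ii)$ thus gives $Z\cdot p_\alpha(x)\simeq Z/(Z\cap Q)$. Therefore
$z\mapsto z\cdot x$ induces a morphism inverse to
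$p_\alpha\colon Z\cdot x\to Z\cdot p_\alpha(x)$. These two orbits are open and
dense in $Y$ and in $p_\alpha(Y)$.

$(ii)$ Put $F_0:=Y_0$ and $F_i:=F_{i-1}^{\alpha_i}$. These sets are closed and
$Z$-stable, and $F_m=X$ by (\ref{eq:saturation}). Given $x'\notin Y_0$, take $i$
with $x'\in F_i\setminus F_{i-1}$. The $\alpha_i$-line through $x'$ contains a
point $x\in F_{i-1}$. Then $Y:=\overline{Z\cdot x}$ does not contain $x'$, so it
is not $\alpha_i$-saturated, and $\overline{Z\cdot x'}=Y^{\alpha_i}$ by $(i)$.
\end{proof}

\section{Normality, Cohen-Macaulayness, rationality: the general argument}
\label{sec:general}

For a variety $Y$, let $\Sigma(Y)$ be the set of points at which $Y$ is not
normal or is not Cohen-Macaulay.

\subsection{A lemma on divisors}

\begin{lem}\label{lem:divisor}
Let $p\colon E\to S$ be a Zariski locally trivial $\PP^1$-bundle, where $E$ is
an irreducible, normal and Cohen-Macaulay variety. Let $Y\subset E$ be an
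irreducible closed subvariety such that $Y\to S$ is birational. Then $\Sigma(Y)$
is a union of fibers of $p$.
\end{lem}

\begin{proof}
Note that $S$ is normal and that $Y$ is a prime divisor of $E$. By Serre's
criterion, that normality amounts to $(R_1)$ and $(S_2)$, the set $\Sigma(Y)$ is
the union of the non-Cohen-Macaulay locus of $Y$ and of those components of its
singular locus which have codimension one in $Y$. We treat them in turn.
\begin{enumerate}
\item Let $d:=\dim E$ and let $\cI\subset\cO_E$ be the ideal of $Y$. For
$y\in Y$ we have $\depth\cO_{Y,y}\le d-1$ and $\depth\cO_{E,y}=d$. The exact
sequence $0\to\cI\to\cO_E\to\cO_Y\to0$ then gives
$\depth\cI_y=\depth\cO_{Y,y}+1$ (see \cite[Proposition 1.2.9]{BH}). For
$y\notin Y$ we have $\depth\cI_y=d$. The non-Cohen-Macaulay locus of $Y$ is thus
$$\{y\in E\mid\depth\cI_y<d\},$$
and it suffices to show that $\depth\cI_y=\depth\cI_{y'}$ whenever $y\in Y$,
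$y'\in E$ and $p(y)=p(y')$.

Trivializing $p$ over an affine open set $\Spec R$ and removing a constant
section, we place $y$ and $y'$ in a common chart $\Spec R[t]$. Let
$I\subset R[t]$ be the prime ideal of $Y$ and let $K$ be the fraction field of
$R$. As $Y$ dominates $S$, we have $I=fK[t]\cap R[t]$ for some nonzero
$f\in K[t]$. Let $\nu$ run over the valuations of the height one primes of $R$,
extended to $K[t]$ by taking the minimum over the coefficients. Gauss's lemma
says that $\nu(fg)=\nu(f)+\nu(g)$ for $g\in K[t]$. Since $R$ is normal, it
follows that $fg\in R[t]$ if and only if all the coefficients of $g$ lie in the
$R$-module
$$J:=\{c\in K\mid\nu(c)\ge-\nu(f)\text{ for all }\nu\}.$$
Hence $I=f\cdot J[t]$ is isomorphic to $J[t]$ as an $R[t]$-module. Now the
translations $t\mapsto t+a$, $a\in\kk$, preserve $J[t]$, and one of them carries
$y$ to $y'$. So the two depths agree.

\item Let $\Delta$ be a component of the singular locus of $Y$, of codimension
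one in $Y$. Consider the nonempty open set $S^\circ:=p(E\setminus Y)$. Over
$S^\circ$, the morphism $Y\to S$ is proper with finite fibers, hence finite. It
is also birational with normal target, so it is an isomorphism there. Thus $Y$
is normal over $S^\circ$, and $p(\Delta)$ does not meet $S^\circ$. This gives
$$\Delta\subset p^{-1}(p(\Delta))\subsetneq Y.$$
The middle term is closed and irreducible, so it equals $\Delta$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Normality and Cohen-Macaulayness}

In the rest of this section $G$ may be any connected reductive group. Let $\cY$
be a set of irreducible closed subvarieties of $X=G/B$ with the following
property:
\begin{equation}\label{eq:star}
\text{if $Y\in\cY$ is not $\alpha$-saturated, then $Y\to p_\alpha(Y)$ is
birational and $Y^\alpha\in\cY$.}\tag{*}
\end{equation}

\begin{theo}[Brion]\label{theo:general}
Every $Y\in\cY$ is normal and Cohen-Macaulay.
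\end{theo}

\begin{proof}
We argue by induction on the codimension of $Y$. Let $\alpha$ be a simple root.
If $Y$ is $\alpha$-saturated, it is a locally trivial $\PP^1$-bundle over
$p_\alpha(Y)$, so $\Sigma(Y)$ is $\alpha$-saturated. If not, $Y^\alpha$ is
normal and Cohen-Macaulay by induction, and Lemma \ref{lem:divisor} applied to
$Y^\alpha\to p_\alpha(Y)$ shows again that $\Sigma(Y)$ is $\alpha$-saturated. By
(\ref{eq:saturation}), $\Sigma(Y)$ is either empty or equal to $X$. As it omits
the smooth points of $Y$, it is empty.
\end{proof}

\subsection{Rationality}

Rational morphisms are stable under composition, and under flat base change
\cite[III.9.3]{Har77}.

\begin{lem}\label{lem:rational}
If $Y\in\cY$ is not $\alpha$-saturated, then $Y\to p_\alpha(Y)$ is rational.
\end{lem}

\begin{proof}
Write $S:=p_\alpha(Y)$, let $p\colon Y^\alpha\to S$ be the $\PP^1$-bundle and
let $\cI$ be the ideal of $Y$ in $Y^\alpha$. Since $Y^\alpha$ is normal, so is
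$S$, and birationality gives $p_*\cO_Y=\cO_S$. For $i\ge1$, consider the exact
sequence
$$R^ip_*\cO_{Y^\alpha}\to R^ip_*\cO_Y\to R^{i+1}p_*\cI.$$
The left term vanishes because $p$ is a $\PP^1$-bundle, and the right term
because $i+1$ exceeds the dimension of the fibers \cite[III.11.2]{Har77}.
\end{proof}

\section{Conclusion: types A, B, D}\label{sec:conclusion}

We now prove Theorem \ref{theo:main}. The orbits are finite in number by Lemma
\ref{lem:lines}. Their closures are irreducible, because $Z$ is connected, and
they satisfy (\ref{eq:star}) by Proposition \ref{prop:birational} $(i)$. By
Theorem \ref{theo:general}, they are normal and Cohen-Macaulay.

We next show, by induction on the dimension, that each orbit closure is the
target of a rational birational morphism from a smooth irreducible projective
variety. For the closed orbit $Y_0$ we take the identity. By Proposition
\ref{prop:birational} $(ii)$, any other one is of the form $Y^\alpha$ for an
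orbit closure $Y\subsetneq Y^\alpha$. Let $\widetilde Y\to Y$ be given by
induction and put $S:=p_\alpha(Y)$. The composite $\widetilde Y\to Y\to S$ is
birational, and it is rational by Lemma \ref{lem:rational}. So is its flat base
change
$$\widetilde Y\times_SY^\alpha\to Y^\alpha,$$
whose source is a $\PP^1$-bundle over $\widetilde Y$. This completes the
induction.

Finally, let $f\colon\widetilde Y\to Y$ be such a morphism. Since $Y$ is
Cohen-Macaulay, its dualizing complex is a sheaf $\omega_Y$ placed in degree
$-\dim Y$. Duality for the projective morphism $f$ \cite[III.11.1]{Har66} then
reads
$$Rf_*\omega_{\widetilde Y}\simeq
R\mathcal{H}om(Rf_*\cO_{\widetilde Y},\omega_Y)
=R\mathcal{H}om(\cO_Y,\omega_Y)=\omega_Y.$$
Hence $R^if_*\omega_{\widetilde Y}=0$ for $i>0$, and $f$ is a rational
resolution.\qed

\section{Appendix: on Jacques's morphism}

The same induction gives the model built from a Schubert variety in
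\cite[Theorem 0.2]{Jac}. Let $\varpi\colon Z\to H$ be the projection, let $B_H$
be the Borel subgroup $B\cap H$ of $H$, and write $X_w:=\overline{B\cdot wB}$.
If $X_w$ is $N$-stable, then $H\times^{B_H}X_w=Z\times^{NB_H}X_w$. This variety
thus carries the $Z$-action
$z\cdot[h,x]=[\varpi(z)h,\,h^{-1}\varpi(z)^{-1}zh\cdot x]$, for which
$\pi_w\colon[h,x]\mapsto h\cdot x$ is equivariant.

\begin{prop}
Every $Z$-orbit closure is of the form $Y=\overline{Z\cdot wB}=H\cdot X_w$,
where $X_w$ is $N$-stable and $\pi_w\colon H\times^{B_H}X_w\to Y$ is rational
and birational.
\end{prop}

\begin{proof}
The subgroup $NB$ is parabolic, so the $N$-orbit $NB/B$ is a Schubert variety
$X_w$. We have $P/B=M/(B\cap M)\times X_w$, with $H$ acting on the first factor
only. In that factor $H/B_H$ embeds as the diagonal (type A) or as the variety
of symplectic flags (types B, D). So $\pi_w$ is an isomorphism onto a closed
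$Z$-orbit, which we take as $Y_0$.

By Proposition \ref{prop:birational} $(ii)$, it remains to show that if $w$
suits $Y$, and $Y$ is not $\alpha$-saturated, then $ws_\alpha$ suits $Y^\alpha$.
Part $(i)$ of that proposition gives $Y^\alpha=\overline{Z\cdot ws_\alpha B}$.
As $Y=H\cdot X_w$, the variety $X_w$ is not $\alpha$-saturated either. Hence
$X_{ws_\alpha}=X_w^\alpha$, which is $N$-stable. Consider the commutative square
$$\begin{array}{ccc}
H\times^{B_H}X_w&\xrightarrow{\ \pi_w\ }&Y\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H\times^{B_H}p_\alpha(X_w)&\xrightarrow{\ \ \bar\pi\ \ }&p_\alpha(Y).
\end{array}$$
Schubert varieties satisfy (\ref{eq:star}) by the Bruhat decomposition. So both
vertical arrows are birational, and they are rational by Lemma
\ref{lem:rational} and the local triviality of $H\to H/B_H$. Since $\pi_w$ is
rational and birational, so is $\bar\pi$. Its base change along the flat
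morphism $Y^\alpha\to p_\alpha(Y)$ is $\pi_{ws_\alpha}$.
\end{proof}

\end{document}
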